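# Telling thermal avalanches from dephasing in the disordered XXZ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a strongly disordered spin chain attached to a finite interacting bath. Unbounded logarithmic growth of the decay length of bath–spin correlations has been proposed as a signature of a thermal avalanche. We prove that it also occurs when the avalanche terminates. For an Anderson insulator prepared in the Néel state, the correlation at distance $r$ reaches a size independent of $r$ at a time exponential in $r$. If the chain starts in an eigenstate, the same correlation is exponentially small in $r$ at all times. Its running time average is exponentially small for every product state, so termination can be observed without preparing eigenstates. These results are uniform in the chain length. For the fully interacting XXZ chain, we show that good memory of the Néel state forces a long fitted decay length at late times.

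## I. Introduction

Strong disorder can prevent an isolated interacting system from thermalizing, a phenomenon known as many-body localization (**MBL**) [1,2]. Its main threat is the avalanche mechanism, in which a weakly disordered region absorbs its neighbors one by one [3]. Avalanches can be probed by implanting such a region and following its correlations with the rest of the chain [4].

Szołdra, Sierant, Lewenstein and Zakrzewski [5] did this numerically for the XXZ chain. They identified an avalanche with unbounded growth, logarithmic or faster, of the correlation decay length $\xi_d(t)$. At strong disorder, $\xi_d$ saturated when the chain started in an eigenstate. From the Néel state it kept growing logarithmically, even for an Anderson insulator. They suspected that this growth was not thermalization, but it lay outside their theory, and they concluded that observing termination requires eigenstate preparation. Molignini and Štrkalj applied the same criterion to quasiperiodic chains and found that it disagrees with the number entropy [6].

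On the rigorous side, MBL is known under an assumption on level statistics [7–9], for chains with heavy-tailed weak links [9], and in the quantum sun model [10]. The random XX chain has zero Lieb–Robinson velocity [11], and a local perturbation of it spreads at most logarithmically [12]. Toniolo and Bose point out that this is only an upper bound [12]. Huang found numerically that one interacting boundary term causes unbounded entanglement growth [13], of the kind attributed to dephasing in MBL systems [14,15].

In this work we prove both observations of Ref. [5] for the Anderson insulator with an interacting bath, at strong disorder. The central result is a lower bound: correlations travel along a logarithmic light cone without any decay in distance. We also show that a time average removes this effect, which makes eigenstate preparation unnecessary.

Section II describes the mechanism, and Sec. III states the results. Section IV proves termination, and Sec. V proves the lower bound. Section VI treats the fully interacting chain. The lemmas are proved in the appendices.

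## II. Dephasing next to a finite bath

This section is heuristic and is not used in the proofs.

Take two localized orbitals $a,b$ centered at distances $r$ and $r+1$ from the bath. The spin $Z_r$ contains the term $d_a^\dagger d_b$, which transfers a fermion between them. The interaction at the interface shifts the frequency of this term by an amount proportional to
$$[\varphi_a(1)^2-\varphi_b(1)^2]\,\bar Z_0,$$
where $\bar Z_0$ is the conserved part of the last bath spin.

The shift is exponentially small in $r$. After an exponentially long time, however, the phase of $d_a^\dagger d_b$ records $\bar Z_0$, which is correlated with the bath magnetization. No particle has moved, and the size of the resulting correlation does not depend on $r$.

The effect needs an initial coherence $\langle d_a^\dagger d_b\rangle\neq0$, which eigenstates lack. It also oscillates rapidly, so a time average should remove it.

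## III. Disordered chain with an engineered bath

### A. The system

We use the model of Ref. [5], with bath sites $-L_B<x\le0$ and chain sites $1\le x\le L_A$:
$$H=\sum_x\big(S^x_xS^x_{x+1}+S^y_xS^y_{x+1}+\Delta_xZ_xZ_{x+1}\big)+\sum_xh_xZ_x .\tag{1}$$
Here $Z=S^z$ and $L=L_A+L_B$. The anisotropy is $\Delta_B$ in the bath, $\Delta$ on the interface bond $(0,1)$, and $\Delta_A$ in the chain. The fields are independent and uniform on $[-W_B,W_B]$ in the bath and on $[-W,W]$ in the chain, with $W_B>0$. We write $H=H_A+H_B+H_{AB}$.

Let $M=\sum_{x\le0}Z_x$ and $\mathrm{Cov}_t(O,O')=\langle OO'\rangle_t-\langle O\rangle_t\langle O'\rangle_t$. The observable of Refs. [4–6] is
$$g(r,t)=L_B^{-1}\,\mathrm{Cov}_t(Z_r,M),\qquad |g|\le\tfrac14 .\tag{2}$$
We also use $\bar g(r,t)=t^{-1}\int_0^tg(r,s)\,ds$. For operators, $\mathbb A_tO=t^{-1}\int_0^tO(s)\,ds$ and $\bar O=\lim_{t\to\infty}\mathbb A_tO$.

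The bath parameters $L_B,W_B,\Delta_B,\Delta$ are fixed. Constants may depend on them but never on $L_A$ or $r$. Only constants written $C_W$ or $c_W$ depend on $W$.

### B. Signatures of a false avalanche

Until Sec. VI we set $\Delta_A=0$.

**Theorem 1 (correlations without decay).** *Let $\Delta\ne0$ and start from the Néel state. For every $p>0$ there are $W_1$ and $\beta>0$ such that, for each $W\ge W_1$ and all $r_0(W)\le r<L_A$,*
$$\mathbb P\Big(\max_{t\le W^{3r}}|g(r,t)|\ge \beta W^{-4}\Big)\ge1-p .\tag{3}$$

**Theorem 2 (termination).** *There are absolute constants $W_0$ and $c>0$ such that, for $W\ge W_0$, each of the following has expectation at most $C_WW^{-cr}$:*

- *(a) the supremum of $|g(r,t)|$ over product states and $t\le W^{cr}$;*
- *(b) the supremum of $|g(r,t)|$ over all $t$ and all states $\phi\otimes\chi$, with $\phi$ an eigenstate of $H_A$ and $\chi$ any bath state;*
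- *(c) the supremum of $|\bar g(r,t)|$ over all $t$ and all product states;*
- *(d) $\|\bar Z_r-\bar Z_r^A\|$, where $\bar Z^A_r$ is the time average under $H_A$ alone.*

Part (d) says that there is no avalanche: distant conserved quantities of the isolated chain survive forever, up to exponentially small errors.

To express these results through a decay length, let $\hat\xi(t)$ be the smallest $\xi$ such that $|g(r,s)|\le e^{-r/\xi}$ for all $r$ and all $s\le t$.

**Corollary.** *Let $\Delta\neq0$ and let $W$ be large. For the Néel state, large $t$ and $L_A\ge\ln t$, with probability at least $1-2p$,*
$$c_W\ln t\le\hat\xi(t)\le C_W\ln t .\tag{4}$$
*For the states in (b), and for product states with $g$ replaced by $\bar g$, we have $\mathbb P(\hat\xi(\infty)>R)\le C_We^{-R}$.*

*Proof.* Theorem 1 at $r=\lfloor\ln t/(3\ln W)\rfloor$ gives $\hat\xi(t)\ge r/\ln(W^4/\beta)$. Conversely, $\hat\xi>R\geq1$ requires $|g(r,s)|>e^{-r/R}$ for some $r>R$, since $|g|\le1/4$. Markov's inequality and Theorem 2 bound the probability of this by $\sum_{r>R}C_WW^{-cr}e^{r/R}$. For the Néel state, use (a) with $R=\ln t/(c\ln W)$. ∎

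## IV. Termination of the avalanche

### A. Locality and conserved quantities

Let $f_x$ be the Jordan–Wigner fermions, ordered from the outer end of the bath. On an interval of chain sites, the one-body Hamiltonian is $\mathfrak h=\mathfrak t+h$, with nearest-neighbor hopping $\mathfrak t$ of amplitude $1/2$. Its eigenvalues $\varepsilon_k$ are simple. Denote its real eigenvectors by $\varphi_k$, the corresponding fermions by $d_k$, and put $n_k=d_k^\dagger d_k$ and $Q(x,y)=\sum_k|\varphi_k(x)\varphi_k(y)|\le1$.

We use three published facts, valid for every interval.

- **Strong-disorder localization** [16]. For large $W$, $\mathbb E\,Q(x,y)\le e^{-\mu|x-y|}$ with $\mu=c_0\ln W$ and an absolute $c_0\in(0,1]$.
- **Spectral averaging** [16]. With all other fields fixed, $\int dh_x\sum_k\varphi_k(x)^2\,\mathbf 1(\varepsilon_k\in I)\le|I|$.
- **Minami's estimate** [17]. On $m$ sites, two eigenvalues lie within $\kappa$ of each other with probability at most $Cm^2\kappa$.

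The many-body spectrum of $H$, and of each of its restrictions, is almost surely simple. Indeed, the discriminant is a polynomial in the fields that is nonzero for large generic fields. All time averages $\bar O$ are therefore functions of $H$.

Count the whole bath as one site at position 0. A superscript $(\ell)$ denotes evolution under $H$ restricted to the sites within distance $\ell\ge2$ of $x$.

**Lemma 1.** *Let $O=Z_x$, or let $x=0$ and $O$ be any operator of norm at most one on the bath and site 1. Then*
$$\|O(t)-O^{(\ell)}(t)\|\le(1+|t|)^2R_{x,\ell},\qquad\mathbb E R_{x,\ell}\le Ce^{-\mu(\ell-1)} .$$

**Lemma 2.** *For large $W$ and $t\ge1$,*
$$\mathbb E\|\mathbb A_tZ_x-\bar Z_x\|\le Ct^{-1/4},\qquad\mathbb E\|\bar Z_x-\bar Z_x^{(\ell)}\|\le Ce^{-\mu(\ell-1)/9}.$$

Both are proved in Appendix A and also hold for restrictions of $H$. Lemma 1 is a version of the bounds in Refs. [11,12]. Using time-averaged spins as conserved quantities follows Ref. [18].

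### B. Time windows

Fix a large $r$; bounded $r$ is covered by the constant $C_W$. Set
$$\rho=e^{-\mu r},\quad\kappa=\rho^{1/2000},\quad\delta=\kappa^{20},\quad T=\rho^{-1/10}.$$
Let $K=2+\lceil6/c_0\rceil$, $m=\min(L_A,Kr)$ and $D=2^{L_B+m}$. For large $W_0$ we have $D^2\le1/\kappa$.

From now on, $\varphi_k,\varepsilon_k,d_k$ belong to the interval $\Gamma=[1,m]$, and $\omega_{kl}=\varepsilon_k-\varepsilon_l$. A superscript $\Gamma$ denotes free evolution on $\Gamma$, so that
$$Z^\Gamma_r(s)+\tfrac12=\sum_{k,l}\varphi_k(r)\varphi_l(r)e^{i\omega_{kl}s}d_k^\dagger d_l,\qquad\bar Z_x^\Gamma+\tfrac12=\sum_k\varphi_k(x)^2n_k .$$
A prime denotes evolution under $H'$, the restriction of $H$ to $x\le r/2$.

Call an event *likely* if it fails with probability at most $C_W\rho^{c'}$, for an absolute $c'>0$. The following events are likely.

- **(E1)** For $s\le\rho^{-1/5}$, $Z_r(s)$ is within $\delta$ of $Z_r^\Gamma(s)$. Each bath spin $Z_j(s)$ is within $\delta$ of $Z_j'(s)$. Also $Q(1,r),Q(1,r+1)\le\rho^{1/2}$.
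- **(E2)** For $s\le\rho^{-1/5}$, both $Z_r(s)$ and $\bar Z_r$ are within $\delta$ of operators supported on $x>r/2$.
- **(E3)** Each bath spin satisfies $\|\mathbb A_TZ_j-\bar Z_j\|\le\delta$.
- **(E4)** For $r-11\le x\le r+1$, both $\bar Z_x$ and $\bar Z_x^A$ are within $\delta$ of $\bar Z_x^\Gamma$.
- **(E5)** The $\varepsilon_k$ are $\kappa$-separated. So are the one-body spectra of any two disjoint intervals of at most three sites in $[r-10,r-1]$.
- **(E6)** Let $\nu$ be a sum of at most four terms $\pm\varepsilon_k$, with $|\partial\nu/\partial h_x|\ge\kappa^5$ for some $r-11\le x\le r+1$. Then $\nu$ is at distance at least $\kappa^{20}$ from every difference of eigenvalues of $H'$.

Events (E1)–(E3) follow from Markov's inequality, Lemmas 1 and 2, and the bound
$$\mathbb E\sup_{s\le t}\|Z_x(s)-Z_x^\Gamma(s)\|\le C_Wt\rho\qquad(r-11\le x\le r+1)$$
from Appendix A. Combining this bound at $t=\rho^{-4/5}$ with Lemma 2 gives (E4). Event (E5) follows from Minami's estimate and spectral averaging.

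For (E6), vary $h_x$ alone, which leaves $H'$ fixed. We have $\partial\varepsilon_k=\varphi_k(x)^2$, and $\|\partial\varphi_k\|$ is at most the inverse level spacing. Divide the range of $h_x$ into intervals whose length is a small multiple of $\kappa^6$. Suppose one of them contains a point with spacing at least $\kappa$ and $|\partial\nu|\ge\kappa^5$. Then $|\partial\nu|\ge\kappa^5/2$ on that whole interval, so a given resonance occupies length at most $4\kappa^{15}$ in it. Each resonance thus has probability $O(\kappa^9)$, and there are $O(m^4D^2)$ of them.

Define $\Phi(\nu)=T^{-1}\int_0^Te^{i\nu s}M'(s)\,ds$. By (E1), for every initial state and all $t$ and $\omega$,
$$\frac{L_B}T\int_0^Te^{-i\omega s}g(r,t+s)\,ds=\sum_{k,l}\varphi_k(r)\varphi_l(r)\,\mathrm{Cov}_t\big(d_k^\dagger d_l,\Phi(\omega_{kl}-\omega)\big)+O(\delta).\tag{5}$$
By (E1) and (E3), $\Phi(0)=\bar M+O(\delta)$. In particular, $\bar M$ is supported on $x\le r/2$ up to $O(\delta)$, and so is $\bar Z_0$. For $\nu$ as in (E6), expanding in the eigenbasis of $H'$ gives
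$$\|\Phi(\nu)\|\le\frac{2\|M\|_{\rm HS}}{T\kappa^{20}}\le\delta ,\tag{6}$$
where the Hilbert–Schmidt norm is taken on the sites $x\le r/2$.

### C. Proof of Theorem 2

We need to know that different orbitals have different density profiles. The idea comes from Klopp's decorrelation estimates [19], and the proof is in Appendix B.

**Lemma 3.** *On (E5), if $k\ne l$ and $\max(|\varphi_k(r)|,|\varphi_l(r)|)\ge\kappa$, there is $x\in[r-11,r]$ at which $\lambda=\varphi_k(x)^2-\varphi_l(x)^2$ satisfies $|\lambda|\ge\kappa^5$.*

The remaining pairs $k\ne l$ contribute at most $m^2\kappa^2$ to $Z_r$, and we discard them. Since all four quantities are bounded, it suffices to bound them by a power of $\rho$ on (E1)–(E6).

Part (d) is (E4). Part (a) follows from (E1) and (E2), because a product state factorizes across $r/2$.

For (b), the initial state $\psi$ satisfies $\bar Z_x^A\psi=z_x\psi$ for some number $z_x$. Since $\bar Z_x$ is conserved, (E4) gives
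$$\|(\bar Z_x^\Gamma-z_x)\psi_t\|\le3\delta\quad\text{for all }t.$$
Hence $\mathrm{Cov}_t(\bar Z_r^\Gamma,M)=O(\delta)$. For a retained pair and $O\in\{1,M\}$,
$$\lambda\,d_k^\dagger d_lO=[\bar Z_x^\Gamma-z_x,\;d_k^\dagger d_lO].$$
Therefore $\langle d_k^\dagger d_lO\rangle_t=O(\delta\kappa^{-5})$. Summing over pairs proves (b).

For (c), use Eq. (5) with $\omega=0$. For retained pairs, $\partial\omega_{kl}/\partial h_x=\lambda$, so Eq. (6) applies. The diagonal terms add up to
$$\mathrm{Cov}_t(\bar Z_r,\bar M)+O(\delta)=\mathrm{Cov}_0(\bar Z_r,\bar M)+O(\delta)=O(\delta),$$
by conservation and factorization. Every window of length $T$ therefore has average $O(m^2\kappa^2)$. For $t>\rho^{-1/5}$, the average $\bar g(r,t)$ is an average of such windows up to $O(T/t)$. Shorter times are covered by the proof of (a). ∎

## V. Propagation of correlations

We now prove Theorem 1. Constants may depend on $p$. "With high probability" means that the failure probability can be made any fixed fraction of $p$, by choosing the constants, then $W$, then $r$. The symbol $o(1)$ refers to $r\to\infty$ at fixed $W$, in probability. Expectations without a subscript are taken in the Néel state.

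By Lemma 1 and the choice of $K$, cutting the chain at $m$ changes $g(r,t)$ by $o(1)$ for $t\le W^{3r}$. We may thus assume $L_A=m$. Flipping all spins and fields if necessary, we also assume that site 0 is initially occupied.

### A. Two orbitals

We have $\sum_k\varphi_k(x)^4\ge1-\sum_{y\ne x}Q(x,y)$. With high probability there are therefore orbitals $a,b$ with $\varphi_a(r)^2,\varphi_b(r+1)^2\ge0.99$. The eigenvalue equation gives $|\varepsilon_a-h_r|,|\varepsilon_b-h_{r+1}|\le1$.

Choose an absolute $\ell_0$ with $e^{-\mu\ell_0}\le W^{-3}$. With high probability, $\sum_{|y-r|>\ell_0}Q(r,y)\le W^{-2}$, and the other fields within distance $\ell_0$ of $r$ differ from $h_r$ by at least $cW$. At those sites $|\varphi_a(y)|\le1/|\varepsilon_a-h_y|\le C/W$. The same holds for $b$, so
$$1-\varphi_a(r)^2\le CW^{-2},\qquad1-\varphi_b(r+1)^2\le CW^{-2}.\tag{7}$$

Put $Y=d_a^\dagger d_b$, $P_+=n_a(1-n_b)$ and $P_-=n_b(1-n_a)$, so that $Y=P_+YP_-$. Then
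$$|\varphi_b(r)|\ge c/W,\qquad|\langle Y\rangle|\ge c/W,\qquad\langle P_+\rangle\langle P_-\rangle\le C/W^2.\tag{8}$$
The first bound is the eigenvalue equation for $\varphi_b$ at site $r$. For the second, let $\sigma=(-1)^x$. Then $\langle Y\rangle=\pm\frac12(\varphi_a,\sigma\varphi_b)$, and
$$\omega_{ab}\,(\varphi_a,\sigma\varphi_b)=2(\varphi_a,\mathfrak t\sigma\varphi_b)=\pm1+O(1/W).$$
The third follows from Eq. (7), since exactly one of $r,r+1$ is occupied.

Finally, $|\varphi_a(x)|\le2Q(r,x)$, and likewise for $b$. Hence $Y$ and $P_\pm$ are supported on $x>r/2$ up to $o(1)$.

### B. Frequency shift

We use a Schrieffer–Wolff transformation [20]. For $k\in\{a,b\}$, write $u=\varphi_k(1)$ and $f_1=u\,d_k+f_\perp$. Then
$$H=H_\perp+\varepsilon_kn_k+u(d_k^\dagger V+V^\dagger d_k)+u^2\Delta Z_0n_k,\qquad V=\tfrac12f_0+\Delta Z_0f_\perp ,$$
where $H_\perp$ does not involve the orbital $k$. Let $X_k$ solve $\varepsilon_kX_k-[X_k,H_\perp]=V$. For $\tilde d_k=d_k+uX_k$, the terms linear in $u$ cancel:
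$$[\tilde d_k,H]=\varepsilon_k\tilde d_k+u^2\Delta Z_0d_k+O(u^2\|X_k\|).\tag{9}$$

We need three estimates, proved in Appendices C–E. Let $\tilde M=\bar M-\langle\bar M\rangle$.

**Lemma 4.** *For every $\zeta>0$, with high probability $X_a,X_b$ exist and have norm at most $\zeta$.*

**Lemma 5.** *There is $\theta>0$ such that, with high probability, $J=\varphi_a(1)^2-\varphi_b(1)^2$ satisfies $|J|\ge\theta\max(\varphi_a(1)^2,\varphi_b(1)^2)$.*

**Lemma 6.** *With high probability, $\langle|\tilde M|\rangle\le CW^{-2}$ and $|\langle\bar Z_0\tilde M\rangle|\ge cW^{-2}$.*

Fix $\tau\in(0,1)$, take $\zeta\le\theta$, and set $t_*=\tau/|J|$. Transfer matrices give $|\varphi_a(r)|\le(8W)^r|\varphi_a(1)|$, so $t_*+T\le W^{3r}$. By (E1), $T/t_*=o(1)$.

By Eq. (9), the operator $U(t)=e^{-i\omega_{ab}t}(\tilde d_a^\dagger\tilde d_b)(t)$ obeys
$$\dot U=iJ\Delta Z_0(t)U+O(|J|\zeta/\theta).$$
Thus $U(t)-U(0)=O(\tau)$ for $t\le t_*$. Moreover,
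$$\|\mathbb A_{t_*}Z_0-\bar Z_0\|\le\|\mathbb A_TZ_0-\bar Z_0\|+CT/t_*=o(1).$$
Integrating the equation for $U$ gives
$$e^{-i\omega_{ab}t_*}Y(t_*)=Y\pm i\tau\Delta\bar Z_0Y+\mathcal E,\qquad\|\mathcal E\|\le C\tau(\tau+\zeta/\theta)+o(1).\tag{10}$$

### C. Size of the correlation

The signal is of order $W^{-3}$, so the norm bound on $\mathcal E$ is not enough. We also use its selection rules.

The operator $\bar Z_r^\Gamma+\frac12$ is at least $0.99$ when $n_a=1$ and at most $0.01$ when $n_a=0$. Hence $n_a$ is a fixed continuous function of $\bar Z_r^\Gamma$. By (E4), it is within $o(1)$ of a function of $H$. The same holds for $n_b$ and $P_\pm$.

Each of $Y(t_*)$, $Y$ and $\bar Z_0Y$ therefore satisfies
$$O=P_+OP_-+o(1),\qquad[O,\bar M]=o(1).$$
By Eq. (10), so does $\mathcal E$. Polynomial approximation then gives $[\mathcal E,|\tilde M|^{1/2}]=o(1)$. Moving one factor $|\tilde M|^{1/2}$ to the left of $\mathcal E$,
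$$|\langle\mathcal E\tilde M\rangle|\le\|\mathcal E\|\,\big\|P_+|\tilde M|^{1/2}\psi\big\|\,\big\|P_-|\tilde M|^{1/2}\psi\big\|+o(1).$$
The Néel state $\psi$ factorizes across $r/2$. By Eq. (8) and Lemma 6, the right side is at most $C\|\mathcal E\|W^{-3}+o(1)$.

Factorization also gives $\langle Y\tilde M\rangle=o(1)$ and $\langle\bar Z_0Y\tilde M\rangle=\langle Y\rangle\langle\bar Z_0\tilde M\rangle+o(1)$. Consequently,
$$|\mathrm{Cov}_{t_*}(Y,\bar M)|=|\langle Y(t_*)\tilde M\rangle|\ge\tau\big[c-C(\tau+\zeta/\theta)\big]W^{-3}-o(1).$$
Choose $\tau$ and then $\zeta$ so small that the bracket exceeds $c/2$.

It remains to find this contribution in $g$. Use Eq. (5) with $t=t_*$ and $\omega=\omega_{ab}$, and put $\nu=\omega_{kl}-\omega_{ab}$.

- If $k\ne a$, then $\partial\nu/\partial h_r\le-0.97$.
- If $k=a$ and $l\ne b$, then $\partial\nu/\partial h_{r+1}\ge0.98$.

By Eq. (6), only $(k,l)=(a,b)$ survives. The left side of Eq. (5) thus equals
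$$\varphi_a(r)\varphi_b(r)\,\mathrm{Cov}_{t_*}(Y,\bar M)+o(1).$$
By Eq. (8), its modulus is at least a constant times $W^{-4}$. Some $t\in[t_*,t_*+T]$ therefore has $|g(r,t)|\ge\beta W^{-4}$. ∎

## VI. Fully interacting chain

We now allow any $\Delta_A$ and any $W>0$. Let $\Lambda=2+\max(W,W_B)+\max_x|\Delta_x|$, and let $S$ be the binary entropy in natural units. Denote by $[\,\cdot\,]_\infty$ the average over the limiting distribution in time. As in Ref. [5], we now define $\xi_d$ by a fit: $-1/\xi_d(t)$ is the least-squares slope of $\ln|g(r,t)|$ over $1\le r\le L_A$.

**Theorem 3.** *Let $L_B\ge3$, $\Delta_B\ne0$ and $0<\alpha\le1/2$, and start from the Néel state. Let $w$ be the long-time probability that a measurement of all $Z_x$ differs from the Néel pattern at more than $\alpha L$ sites. For almost every realization with $w\le1/(512\Lambda^2)$, and every $r$,*
$$[\ln|g(r,t)|]_\infty\ge-F,\qquad F=4LS(\alpha)+\ln(256L_BL^4\Lambda^4).\tag{11}$$
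*Consequently, $[\,|\xi_d|^{-1}]_\infty\le6F/(L_A+1)$.*

For long chains the last bound is approximately $24S(\alpha)$. It tends to zero as the memory becomes perfect. That the diagonal entropy controls temporal fluctuations in MBL systems was argued in Ref. [15].

*Proof.* Expand $\psi=\sum_ic_i|i\rangle$ in eigenstates. By Appendix F, the energy differences are almost surely rationally independent. By Weyl's equidistribution theorem, we may replace the phases $e^{-iE_it}$ by independent uniform phases $z_i$.

Put $\mathfrak a(O)=\max_{i\ne j}|c_ic_jO_{ij}|$. Order the maximizing pairs for $Z_r$ and $M$ so that no first entry equals a second entry. Multiply the $z_i$ of the first entries by a common phase $z$.

In $\langle Z_rM\rangle-\langle Z_r\rangle\langle M\rangle$, the highest power of $z$ is $z^2$. Its coefficient is $-p_Zp_M$, where $p_Z$ and $p_M$ are the coefficients of $z$ in $\langle Z_r\rangle$ and $\langle M\rangle$. Each of these is a polynomial of degree at most one in each phase or its inverse.

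Jensen's formula bounds the logarithmic average of a polynomial below by that of its leading coefficient. Applied one variable at a time, it bounds the logarithmic averages of $p_Z$ and $p_M$ by any of their coefficients [21]. Thus
$$[\ln|L_Bg|]_\infty\ge\ln\mathfrak a(Z_r)+\ln\mathfrak a(M).\tag{12}$$

Let $\Pi$ project onto the configurations within distance $\alpha L$ of the Néel pattern, and let $\mathcal K=\{i:\langle i|\Pi|i\rangle\ge\frac12\}$. Then $|\mathcal K|\le2e^{LS(\alpha)}$, and $\psi$ has weight at most $2w$ outside $\mathcal K$.

For $O\in\{Z_r,M\}$, put $O_2=[H,[H,O]]$. Direct evaluation gives $|\langle O_2\rangle|\ge\frac12$ and $\|O_2\|\le2\Lambda$. Projecting $\psi$ onto $\mathcal K$ changes $\langle O_2\rangle$ by at most $4\Lambda\sqrt{2w}\le\frac14$. Since $(O_2)_{ij}=(E_i-E_j)^2O_{ij}$ and $|E_i-E_j|\le L\Lambda$,
$$\mathfrak a(O)\ge(4L^2\Lambda^2|\mathcal K|^2)^{-1}.$$
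Together with Eq. (12), this proves Eq. (11).

The slope is a linear combination of the negative numbers $\ln|g(r,t)|$, with coefficients of modulus at most $6/[L_A(L_A+1)]$. This gives the last claim. ∎

## VII. Conclusions and discussion

Unbounded logarithmic growth of a correlation length does not establish an avalanche. Equation (4) exhibits such growth in a model where the avalanche provably terminates. Theorems 1 and 2(b) also account for the dependence on the initial state found in Ref. [5].

The remedy is to average the signed correlator over time in each sample, before taking its modulus. At infinite temperature and zero magnetization, a thermalized chain has $g=-1/[4(L-1)]$ at every distance. In the localized chain, Theorem 2(c) gives exponential decay for every product state and every averaging time.

The results have three limitations.

- The disorder thresholds are very large and have not been optimized, so they do not cover the values simulated in Ref. [5].
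- Our bounds concern individual samples, whereas Ref. [5] fits a median over samples with a numerical cutoff.
- For $\Delta_A\ne0$ we have only the late-time bound of Theorem 3. We have not proved that its memory hypothesis holds uniformly in $L$, nor extended Theorems 1 and 2 to that case.

## Appendix A: Light cone and time averages

*Proof of Lemma 1.* Under free evolution, $f_z$ has amplitude at most $Q(y,z)$ on site $y$. A bilinear with this component removed commutes with $Z_y$. If $y$ is an endpoint of the interval, it also commutes with every spin operator on $y$ and the exterior.

Suppose the box does not contain the bath. Duhamel's formula, with the free evolution of the box, bounds the error by $C|t|\sum_yQ(x,y)$. The sum runs over the endpoints at which a bond was cut. The same argument on $\Gamma$ gives the bound used in Sec. IV B.

If the box contains the bath, only the hopping term $\mathfrak b$ on sites $z\in\{x+\ell,x+\ell+1\}$ is cut. The error is at most $\int_0^{|t|}\|[\mathfrak b(\mp s),O]\|\,ds$. A second use of Duhamel's formula shows that $\mathfrak b(s)$ differs from its evolution under $H_A+H_B$ by at most $C|s|\sum_zQ(1,z)$. The latter evolution has commutator at most $C\sum_zQ(\max(x,1),z)$ with $O$. Taking expectations proves the lemma. ∎

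*Proof of Lemma 2.* Consider a box with Hilbert space dimension $N$, and vary $h_x$. The sum $\Sigma_k$ of the lowest $k$ eigenvalues is concave, with $|\Sigma_k'|\le k/2$. Except at finitely many points,
$$-\Sigma_k''=2\sum_{i\le k<j}\frac{|(Z_x)_{ij}|^2}{E_j-E_i}.$$
Integrating over $h_x$ and summing over $k$ gives
$$\mathbb E\sum_{i\ne j}\frac{|(Z_x)_{ij}|^2}{|E_i-E_j|}\le CN^2 .$$
Averaging over time $t$ multiplies an off-diagonal element by a factor whose squared modulus is at most $2/(t|E_i-E_j|)$. Inside the box, therefore, $\mathbb E\|\mathbb A_tZ_x-\bar Z_x\|\le CN/\sqrt t$.

Take $\ell=2+\lceil3\mu^{-1}\ln t\rceil$, so that $N\le Ct^{1/4}$ for large $\mu$. By Lemma 1, the full system satisfies
$$\mathbb E\|\mathbb A_tZ_x-\mathbb A_{2t}Z_x\|\le C/t+Ct^{-1/4}.$$
Summing over dyadic times proves the first claim. For the second, apply the first claim to both Hamiltonians at $t=e^{4\mu(\ell-1)/9}$, and compare the two averages by Lemma 1. ∎

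## Appendix B: Orbital densities

*Proof of Lemma 3.* Let $u,v$ be the two eigenvectors, with $|u(r)|\ge\kappa$. Write their energies as $\bar\varepsilon\pm\omega/2$, where $|\omega|\ge\kappa$. Put
$$\eta=\max_{r-11\le x\le r}\big||u(x)|-|v(x)|\big|,$$
and choose signs $s_x$ with $|v(x)-s_xu(x)|\le\eta$. Call a bond *cut* if the sign changes across it.

Multiply the eigenvalue equation for $v$ by $s_x$, then add it to and subtract it from the equation for $u$. For $r-10\le x\le r-1$ this gives
$$\tfrac12\sum_{y\sim x,\ \rm uncut}u(y)+(h_x-\bar\varepsilon)u(x)=O_W(\eta),\qquad\sum_{y\sim x,\ \rm cut}u(y)-\omega u(x)=O_W(\eta).$$
Transfer matrices show that one of any two adjacent sites in the window has $|u|\ge c_W\kappa$.

Suppose that $\eta/\kappa^2$ is sufficiently small. By the second equation, two adjacent sites cannot both have only uncut bonds. Clusters joined by uncut bonds therefore have at most three sites.

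Pick sites in $\{r-8,r-7\}$ and in $\{r-4,r-3\}$ with $|u|\ge c_W\kappa$. Their clusters are disjoint and lie in $[r-10,r-1]$. By the first equation, each cluster has an eigenvalue within $C_W\eta/\kappa$ of $\bar\varepsilon$. This contradicts (E5).

Hence $\eta\ge c_W\kappa^2$, and $|u^2-v^2|\ge\eta^2\ge\kappa^5$ at some site. ∎

## Appendix C: Bound on the dressing operator

*Proof of Lemma 4.* We treat $k=a$. For $k=b$, replace $r$ by $r+1$.

*Exact resonances.* Regard $H_\perp$ as a function of $\varepsilon_l$ and $\varphi_l(1)$, $l\neq a$, acting on a fixed Fock space. Vary $h_r$. At level spacing at least $\kappa/2$, first-order perturbation theory gives
$$|\partial\varphi_l(1)|\le\frac2\kappa|\varphi_l(r)|\,Q(1,r),\qquad|\partial\varphi_l(r)|\le\frac2\kappa|\varphi_l(r)|.$$
In particular, $|\partial Q(1,r)|\le4Q(1,r)/\kappa$.

Take an interval of length $\kappa^2$ containing a point with spacing at least $\kappa$, $Q(1,r)\le\rho^{1/2}$ and $\varphi_a(r)^2\ge0.99$. Throughout that interval, $\partial\varepsilon_a\ge0.9$ and
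$$\partial H_\perp=\sum_{l\ne a}\varphi_l(r)^2n_l+o(1).$$
The sum lies between $0$ and $0.1$. By the min–max principle, differences of eigenvalues of $H_\perp$ have slope at most $0.2$ in modulus. Summing over intervals, $\varepsilon_a$ lies within $\kappa^4$ of such a difference with probability at most $CD^2\kappa^2=o(1)$. Outside this event $X_a$ exists.

*Regularization.* Replacing $\varepsilon_a$ by $\varepsilon_a+i\eta_*$, with $\eta_*=2^{-q_*}\asymp\kappa^{10}$, changes $X_a$ by at most $C\sqrt D\,\eta_*\kappa^{-8}=o(1)$. Define
$$X(\eta)=-i\int_0^\infty e^{i\varepsilon_as-\eta s}\,\hat V(s)\,ds,\qquad\hat V=\tfrac12f_0+\Delta Z_0f_1,$$
with evolution under $H$. By Duhamel's formula, the regularized $X_a$ differs from $X(\eta_*)$ by at most $C|\varphi_a(1)|\eta_*^{-2}=o(1)$.

*Summation over scales.* Write
$$X(\eta_*)=X(1)+\sum_{0\le q<q_*}\big[X(2^{-q-1})-X(2^{-q})\big].$$
Evaluate the $q$th term in the box around the bath of radius $\ell_q=2+\lfloor10q/\mu\rfloor<r$. Use $\ell_0=2$ for $X(1)$. By Lemma 1, the total expected error is at most
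$$C\sum_q8^qe^{-\mu(\ell_q-1)}\le Ce^{-\mu/2}.$$

The $q$th box has dimension $N_q\le C2^{q/16}$ and does not depend on $h_r$. By spectral averaging, $\varepsilon_a$ lies within $\gamma_q=W^{1/2}2^{-q/4}$ of one of its energy differences with probability at most $CN_q^2\gamma_q/W$. These probabilities add up to $O(W^{-1/2})$.

Otherwise, the first term is $O(W^{-1/2})$ and the $q$th term is at most $C\sqrt{N_q}\,2^{-q}\gamma_q^{-2}$. These bounds also add up to $O(W^{-1/2})$. Markov's inequality for the errors completes the proof. ∎

The same proof applies with $H_{AB}=0$, $V=f_\perp$ and $\hat V=f_1$. It then shows that, with high probability,
$$\|v_k\|\le\zeta,\qquad v_k=\sum_{l\ne k}\frac{\varphi_l(1)\,\varphi_l}{\varepsilon_k-\varepsilon_l},\qquad k\in\{a,b\}.\tag{C1}$$

## Appendix D: The two shifts do not cancel

*Proof of Lemma 5.* Fix all fields except $h_1$. Call a value of $h_1$ *regular* if the following hold:

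- Eqs. (7) and (C1), the level spacing in (E5), and the bounds on $Q$ in (E1);
- the fields $h_1,h_r,h_{r+1}$ are pairwise at distance at least $c_1W$.

For small $c_1$, regularity has high probability.

Let $h,h'$ be regular values, with $a$-orbitals $u,u'$ and energies $\varepsilon,\varepsilon'$. Choose the signs so that $(u,u')=1+O(\zeta)$. In the eigenbasis belonging to $h$,
$$(\varepsilon'-\varepsilon_l)(\varphi_l,u')=(h'-h)\varphi_l(1)u'(1).$$
The case $l=a$ gives $|\varepsilon'-\varepsilon|\le C_W\rho$. Summing the expansion of $u'(1)$ then gives
$$u'(1)\big[1-(h'-h)v_a(1)+o(1)\big]=(u,u')\,u(1).$$
The definition of $v_a$ implies
$$(\varepsilon-h)v_a(1)=1-u(1)^2+\tfrac12v_a(2)=1+O(\zeta).$$
Since $\varepsilon=h_r+O(1)$, for large $W$ we obtain
$$\frac{u'(1)}{u(1)}=\big[1+O(\zeta/c_1^2)\big]\frac{h_r-h}{h_r-h'} .$$

The same holds for $b$. On regular values, therefore,
$$\left|\frac{\varphi_a(1)}{\varphi_b(1)}\right|=\big[1+O(\zeta/c_1^2)\big]\,R\left|\frac{h_{r+1}-h_1}{h_r-h_1}\right|,$$
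with $R$ independent of $h_1$. The last factor takes each value at most twice, and its logarithmic derivative has modulus at least $c_1/(4W)$. Thus $h_1$ is regular and violates the claim with probability at most $C(\theta+\zeta/c_1^2)/c_1$. Choose $\theta$ and $\zeta$ small. ∎

## Appendix E: Fluctuations of the bath magnetization

*Proof of Lemma 6.* By Lemma 2, we may restrict the chain to a fixed number of sites, at a cost $O(W^{-6})$ in $\bar M$ and $\bar Z_0$. Since $\||A|-|B|\|\le\|A^2-B^2\|^{1/2}$ for Hermitian $A,B$, the cost in $|\tilde M|$ is $O(W^{-3})$.

Write $h_x=Wy_x$ in the chain. Fix generic $y_x$ and generic bath fields, and let $W\to\infty$. Each eigenvector converges to a chain configuration times an eigenvector of $H_B\pm\frac\Delta2Z_0$. The sign is positive if site 1 is occupied.

Let $\chi$ be the initial bath state. Let $p_i$ be its weights in the eigenbasis of $H_B-\frac\Delta2Z_0$, and let $\nu_i$ be the mean occupations of site 0 in that basis. Define $p_i',\nu_i'$ in the same way for the unit vector $f_0\chi$ and $H_B+\frac\Delta2Z_0$. Put $\epsilon=(2h_1)^{-2}$ and $M_0=\langle M\rangle$.

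To first order, only the hop across the interface changes $M$. Perturbation theory gives the following distribution of $\bar M$ in the Néel state.

| Chain configuration | Weight | $\bar M-M_0$ |
|---|---|---|
| Néel, bath level $i$ | $p_i+O(W^{-1})$ | $-\epsilon\nu_i+O(W^{-3})$ |
| Néel with site 1 filled, bath level $i$ | $\epsilon p_i'+O(W^{-3})$ | $-1+O(W^{-2})$ |
| Others with the Néel particle number | $O(W^{-2})$ | $O(W^{-2})$ |
| All others | $O(W^{-4})$ | $O(1)$ |

In the first two rows, $\bar Z_0+\frac12$ equals $\nu_i$ and $\nu_i'$, respectively, up to $O(W^{-1})$. Hence $\langle|\tilde M|\rangle=O(W^{-2})$ and $\langle\bar Z_0\tilde M\rangle=-\epsilon\,\mathcal S+O(W^{-3})$, where
$$\mathcal S=\sum_ip_i\nu_i^2-\Big(\sum_ip_i\nu_i\Big)^2-\sum_ip_i\nu_i+\sum_ip_i'\nu_i' .$$

Each sum is symmetric in the eigenvalues, so $\mathcal S$ is a rational function of the bath fields. When these fields tend to infinity along a generic ray, $\chi$ and $f_0\chi$ become eigenstates and $\mathcal S\to-1$. Thus $\mathcal S\ne0$ almost surely. These almost sure asymptotics imply the stated bounds in probability. ∎

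## Appendix F: Absence of resonances

We show that, under the assumptions of Theorem 3, almost surely no nonzero integer vector with $\sum_im_i=0$ satisfies $\sum_im_iE_i=0$ in the magnetization sector of the Néel state. Number the sites $1,\dots,L$ from the outer end of the bath.

Let $\mathcal D$ be the set of complex fields for which the field energies of the configurations $\sigma$ are separated by a sufficiently large constant. On $\mathcal D$, the eigenvalues $E_\sigma(h)$ are distinct and holomorphic. The set $\mathcal D$ is connected, since any path avoiding the finitely many complex hyperplanes of equal field energy can be scaled into it.

Suppose a relation holds on a set of positive measure. The product of $\sum_im_iE_{\pi(i)}$ over all permutations $\pi$ is a polynomial in $h$, so it vanishes identically. One factor therefore vanishes on $\mathcal D$. The real space
$$\mathcal R=\Big\{m:\sum_\sigma m_\sigma=0,\ \sum_\sigma m_\sigma E_\sigma\equiv0\Big\}$$
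is then nonzero. It is invariant under the permutations of eigenvalues produced by analytic continuation.

Give all sites except $x,x+1$ huge generic fields, and vary $z=h_x-h_{x+1}$. The problem reduces to blocks of size at most two. Their branch points are $z=z_0\pm i$, where the real number $z_0$ depends on the frozen neighbors. Two kinds of loops are available.

- A loop around all the upper branch points swaps sites $x,x+1$ in every configuration. Such loops generate all site permutations.
- For $x=1$, the branch points are $\Delta_BZ_3\pm i$. A loop around $\Delta_B/2+i$ alone swaps sites 1 and 2 only if site 3 is occupied.

Take two configurations that differ at four or more sites. Permute the sites so that the configurations begin with $101$ and $010$. The conditional swap then reduces their distance by two. All ordered pairs at distance two are related by site permutations. The group therefore acts transitively on ordered pairs of distinct configurations.

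The orthogonal projector onto $\mathcal R$ commutes with this group, so it has constant diagonal and constant off-diagonal entries. Hence $\mathcal R$ contains every vector with zero sum. This would give $E_\sigma\equiv E_{\sigma'}$, which is false on $\mathcal D$. There are countably many integer vectors, so the claim follows. ∎
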